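\documentclass[11pt]{article}

\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\ein}{e_{\mathrm{in}}}
\newcommand{\eout}{e_{\mathrm{out}}}
\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\dout}{d_{\mathrm{out}}}

\title{A short proof of the polylogarithmic bound\\ for the Gy\'arf\'as--Sumner conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gy\'arf\'as--Sumner conjecture predicts that graphs with clique number at most $k$ and no induced copy of a fixed tree have bounded chromatic number. Bierbaumer and Buci\'c recently proved the bound $O((\log n)^{14k})$ for such graphs on $n$ vertices. We give a short, self-contained proof of their theorem, which also lowers the exponent from $14k$ to $k$.
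\end{abstract}

\section{Introduction}

What must a graph contain if its chromatic number is far larger than its clique number? Erd\H{o}s \cite{erdos} showed that such a graph can have arbitrarily large girth, so the only induced subgraphs one can hope to force are forests. Gy\'arf\'as \cite{gyarfas75} and Sumner \cite{sumner} conjectured that every forest is indeed forced. Call a graph \emph{$T$-free} if it has no induced copy of $T$. Their conjecture says that, for every tree $T$ and every $k$, the $T$-free graphs with clique number at most $k$ have bounded chromatic number. This is known for paths \cite{gyarfas87}, trees of radius two \cite{KP}, subdivided stars \cite{scott} and some other families (see the survey \cite{survey}), but it is open in general.

For an arbitrary tree, the known bounds grow with the number of vertices. Nguyen, Scott, and Seymour \cite{NSS} obtained the bound $|G|^{o(1)}$, and Bierbaumer and Buci\'c \cite{BB} recently brought this down to $O_{T,k}((\log |G|)^{14k})$. Their proof regularizes the graph, counts closed walks of length four, and turns these walks into a system of dense bipartite blocks. It then applies the max-flow min-cut theorem repeatedly, either to embed $T$ or to collect a set from which a large independent set can be sampled. We give a much shorter proof, which uses no regularization, walk counts or flows, and which yields a smaller exponent.

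\begin{thm}\label{thm:main}
For every tree $T$ and every positive integer $k$ there is a constant $C_{T,k}>0$ such that every $T$-free graph $G$ with $|G|\ge 2$ and $\omega(G)\le k$ satisfies
\[
\chi(G)\le C_{T,k}\,(\log |G|)^{k}.
\]
\end{thm}

Logarithms are in base $2$, so $\log|G|\ge 1$ and Theorem~\ref{thm:main} contains the main theorem of \cite{BB}.

\subsection{Proof overview}

We do not look for an independent set directly. We only try to lower the clique number by one, and Theorem~\ref{thm:main} follows by iterating the resulting statement.

\begin{thm}\label{thm:reduce}
For every tree $T$ and every integer $k\ge 2$ there is a constant $\gamma_{T,k}>0$ such that every $T$-free graph $G$ with $n\ge 2$ vertices and $\omega(G)\le k$ has a $K_k$-free induced subgraph with at least $\gamma_{T,k}\, n/\log n$ vertices.
\end{thm}

The advantage of this goal is that every subset of a neighborhood is already $K_k$-free. So we never need to color neighborhoods or to make blocks bipartite. The proof has three steps.

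\textbf{Step 1.} A $T$-free graph of minimum degree at least $D$ has a set of $O(D)$ vertices spanning $\Omega(D^2)$ edges. We see this by mapping $T$ into the graph at random.

\textbf{Step 2.} We remove such dense sets greedily, largest first, and keep those of the most popular size. Maximizing a single potential function then trims them to \emph{blocks} in which every vertex has many more neighbors inside its block than in all other blocks together.

\textbf{Step 3.} We sort the blocks greedily into a bounded number of \emph{layers}, each a maximal family of blocks whose union contains a large $K_k$-free set. If this uses up all the blocks, we are done. If not, maximality forces subsets of neighborhoods to expand into every earlier layer, and this lets us embed $T$ greedily.

The plan of working with dense blocks that are sparse to one another is due to Bierbaumer and Buci\'c \cite{BB}. So are the random sampling of blocks and the shape of the embedding, in which each vertex at even depth shares a block with its children. Step 1 is also not new, as we explain in Section~\ref{sec:dense}. The expansion in Step 3 is a form of the familiar principle that a non-expanding independent set can be added at little cost; see \cite{EFRS,subdivisions,BB}. What we add is the reduction to Theorem~\ref{thm:reduce}, the construction of blocks in Step 2, and the layers. The layers replace the neighborhood candidate systems, the flow argument, the iterated deletion and the final sampling of \cite{BB}.

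\section{Proof}

\subsection{Preliminaries}\label{sec:prelim}

\textbf{Notation.} We write $|G|$, $e(G)$, $\chi(G)$, $\omega(G)$ and $\alpha(G)$ for the number of vertices, number of edges, chromatic number, clique number and independence number of $G$. The neighborhood and degree of a vertex $v$ are $N(v)$ and $d(v)$, and $N(A)=\bigcup_{v\in A}N(v)$. A set of vertices is \emph{$K_k$-free} if it contains no clique of size $k$. Throughout, $T$ is a fixed tree and $t=|T|$. We may assume $t\ge 2$, as otherwise no non-empty graph is $T$-free.

\textbf{Ramsey.} A \emph{near-copy} of a rooted tree $S$ in $G$ is an injective homomorphism $\phi\colon S\to G$ such that any two non-adjacent vertices of $S$ with adjacent images are siblings. It is standard that a near-copy of a large enough tree contains an induced copy of $T$. Indeed, given $k$, Ramsey's theorem provides an $r$ such that every graph on $r$ vertices has a clique of size $k+1$ or an independent set of size $t$. Let $S_{T,k}$ be the complete $r$-ary rooted tree of height $t$, and suppose that it has a near-copy in a graph $G$ with $\omega(G)\le k$. Going down from the root, keep $t$ children with pairwise non-adjacent images below each non-leaf vertex kept so far. This gives an induced complete $t$-ary tree of height $t$, which contains $T$. Hence a $T$-free graph with clique number at most $k$ has no near-copy of $S_{T,k}$.

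\subsection{From $T$-freeness to a small dense set}\label{sec:dense}

Up to the constants, our first lemma follows from a theorem of Fox, Nenadov, and Pham \cite{FNP} on induced trees. We include a direct proof. It uses the stationary $T$-indexed random walk as in \cite{BB}, and stops as soon as it finds two neighborhoods with high density between them. This shortcut is suggested in the concluding remarks of \cite{BB}.

\begin{lem}\label{lem:dense}
Let $D\ge t^2$ be an integer. Every non-empty $T$-free graph $G$ with minimum degree at least $D$ has a set of at most $2D$ vertices which spans at least $D^2/(2t^2)$ edges.
\end{lem}

\begin{proof}
Root $T$ and choose a random homomorphism $\phi\colon T\to G$ as follows. Send the root to $x$ with probability $\pi(x)=d(x)/(2e(G))$, and send every other vertex, independently, to a uniformly random neighbor of the image of its parent. Since $\pi$ is stationary for the simple random walk, the image of every vertex has distribution $\pi$.

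As $G$ is $T$-free, there are always two distinct non-adjacent vertices of $T$ whose images are equal or adjacent. So some fixed pair has this property with probability at least $2/t^2$. Let $v_0,\dots,v_\ell$, where $\ell\ge 2$, be the path of $T$ joining this pair, and let $v_j$ be its vertex closest to the root. The probability that the path is mapped to a given walk $x_0,\dots,x_\ell$ is
\[
\pi(x_j)\prod_{i=1}^{j}\frac1{d(x_i)}\prod_{i=j}^{\ell-1}\frac1{d(x_i)}
=\frac1{2e(G)}\prod_{i=1}^{\ell-1}\frac1{d(x_i)},
\]
which does not depend on $x_0$ or $x_\ell$. So, conditional on the interior of the walk, its pair of ends is uniform on $N(x_1)\times N(x_{\ell-1})$. Hence there are vertices $u,v$ such that at least a $2/t^2$ fraction of the pairs in $N(u)\times N(v)$ are equal or adjacent. At most a $1/D\le 1/t^2$ fraction are equal, so at least a $1/t^2$ fraction are adjacent. By averaging, there are $X\subseteq N(u)$ and $Y\subseteq N(v)$, both of size $D$, with at least $D^2/t^2$ adjacent pairs in $X\times Y$. Each edge gives at most two such pairs, so $X\cup Y$ is the required set.
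\end{proof}

\subsection{From dense sets to a block system}

We use the following variant of the block systems of \cite{BB}.

\begin{defn*}
An \emph{$(M,s)$-block system} in a graph is a family of disjoint non-empty vertex sets, called \emph{blocks}, such that every vertex of a block has at least $Ms$ neighbors in its own block and at most $s$ neighbors in the union of the other blocks.
\end{defn*}

\begin{lem}\label{lem:blocks}
For every positive integer $M$ there is $\gamma=\gamma(T,M)>0$ such that every $T$-free graph on $n\ge2$ vertices has either an independent set of size at least $\gamma n$ or, for some real $s\ge 1$, an $(M,s)$-block system with at least $\gamma n/(s\log n)$ blocks.
\end{lem}

\begin{proof}
Let $L=16Mt^2$, $p=1/(32Lt^2)$ and $\gamma=p^2$. Call a set \emph{$D$-dense} if it has at most $2D$ vertices and spans at least $D^2/(2t^2)$ edges. Go through the powers of two $D$ with $L\le D\le n$ in decreasing order, and for each of them remove $D$-dense sets from the graph for as long as possible. Let $D\ge L$ be any power of two. Once all the values that are at least $D$ have been processed, every non-empty induced subgraph of what remains has a vertex of degree less than $D$. This follows from Lemma~\ref{lem:dense} if $D\le n$, and is trivial otherwise.

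In particular, the graph left at the end is $2L$-colorable. If it has at least $n/2$ vertices, we get an independent set of size at least $n/(4L)\ge\gamma n$. Otherwise, as there are at most $\log n$ values of $D$, the sets $B_1,\dots,B_I$ removed for one of these values cover at least $n/(2\log n)$ vertices. Thus $DI\ge n/(4\log n)$. The union of the $B_i$ has at most $2DI$ vertices, and it was still present after all values that are at least $2D$ had been processed. So it spans at most $2D\cdot 2DI=4D^2I$ edges.

Put $s=2D/L$, so that $s\ge 1$ and $Ms=D/(8t^2)$. For $U\subseteq B_1\cup\dots\cup B_I$, let $\ein(U)$ count the edges spanned by $U$ with both ends in the same $B_i$, let $\eout(U)$ count the other edges spanned by $U$, and set
\[
\Phi(U)=\ein(U)-L\,\eout(U)-Ms\,|U|.
\]
If $U$ is a random union of the $B_i$, each included independently with probability $p$, then
\[
\mathbb{E}\,\Phi(U)\ \ge\ pI\cdot\frac{D^2}{2t^2}-Lp^2\cdot 4D^2I-\frac{D}{8t^2}\cdot 2pDI\ =\ \frac{pD^2I}{8t^2}.
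\]
Now let $U$ maximize $\Phi$ over \emph{all} subsets of $B_1\cup\dots\cup B_I$. Suppose that $v\in U\cap B_i$ has $\din$ neighbors in $U\cap B_i$ and $\dout$ neighbors in $U\setminus B_i$. Deleting $v$ does not increase $\Phi$, so
\[
\din\ge L\,\dout+Ms.
\]
This gives both $\din\ge Ms$ and $\dout\le 2D/L=s$. Hence the non-empty sets $U\cap B_i$ form an $(M,s)$-block system, say with $J$ blocks. Each block spans at most $2D^2$ edges, so $2D^2J\ge\Phi(U)\ge pD^2I/(8t^2)$. Therefore
\[
sJ\ \ge\ \frac{2D}{L}\cdot\frac{pI}{16t^2}\ =\ 4p^2DI\ \ge\ \frac{\gamma n}{\log n}. \qedhere
\]
\end{proof}

\subsection{From a block system to a large $K_k$-free set}

The next lemma is the heart of the proof. It gives each vertex of the tree its own layer of blocks.

\begin{lem}\label{lem:layers}
Let $k\ge 2$, $m=|S_{T,k}|$ and $s\ge 1$. If a $T$-free graph $G$ with $\omega(G)\le k$ has a $(2m^2,s)$-block system with $J$ blocks, then it has a $K_k$-free set of size at least $sJ/m$.
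\end{lem}

\begin{proof}
Call a family $\cF$ of blocks \emph{rich} if its union contains a $K_k$-free set of size at least $s|\cF|$. The empty family is rich. For $i=1,\dots,m-1$ in turn, let $\cF_i$ be an inclusion-maximal rich family among the blocks not in $\cF_1\cup\dots\cup\cF_{i-1}$. Let $\cF_m$ consist of the remaining blocks, and let the \emph{layer} $V_i$ be the union of the blocks in $\cF_i$. If $\cF_m$ is empty, then one of the rich families has at least $J/m$ blocks and we are done. So suppose that $\cF_m$ is not empty. We will find a near-copy of $S=S_{T,k}$, which is impossible by Section~\ref{sec:prelim}.

We first claim that if $i<j$ and $A$ is a $K_k$-free subset of a block $B\in\cF_j$, then
\begin{equation}\label{eq:expand}
|A|<|N(A)\cap V_i|+s.
\end{equation}
Indeed, take a $K_k$-free set $W\subseteq V_i$ of size at least $s|\cF_i|$. There are no edges between $A$ and $W\setminus N(A)$, so their union is $K_k$-free. It has at least $|A|+s|\cF_i|-|N(A)\cap V_i|$ vertices. This number is less than $s(|\cF_i|+1)$, since $\cF_i\cup\{B\}$ is not rich, and \eqref{eq:expand} follows.

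Label the vertices of $S$ by $1,\dots,m$ so that every child is smaller than its parent, and call a vertex even or odd according to its depth. We grow a near-copy $\phi$ of a subtree of $S$ containing the root $m$, so that
\begin{enumerate}[label=\alph*),itemsep=0pt]
\item every embedded even vertex $a$ is mapped into $V_a$, and
\item every embedded odd vertex is mapped into the same block as its parent, and all of its children are embedded.
\end{enumerate}
To start, map the root to any vertex of $V_m$. If $S$ is not yet fully embedded, take an unembedded vertex $b$ whose parent $a$ is embedded. By b), $a$ is even. Let $B\in\cF_a$ be the block containing $\phi(a)$. We embed $b$ together with all of its children.

Let $F$ consist of the vertices used so far and of their neighbors in blocks other than their own. Then $|F|\le(m-1)(1+s)$, and so $|F|+s<2ms$. Let $A=(N(\phi(a))\cap B)\setminus F$. This set lies in a neighborhood, so it is $K_k$-free. For each child $c$ of $b$, let $A_c$ be the set of vertices of $A$ with no neighbor in $V_c\setminus F$. Since $c<a$ and $N(A_c)\cap V_c\subseteq F$, inequality \eqref{eq:expand} gives $|A_c|<|F|+s$. As $b$ has at most $m-1$ children,
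\[
\Bigl|A\setminus\bigcup_c A_c\Bigr|\ \ge\ 2m^2s-|F|-(m-1)(|F|+s)\ >\ 0.
\]
Map $b$ to a vertex of this set, and map each child $c$ of $b$ to a neighbor of $\phi(b)$ in $V_c\setminus F$. This preserves a) and b).

The new images lie in distinct layers and avoid $F$, so $\phi$ is still injective. For the same reason, a new image can be adjacent to an old one only if they share a block. By a) and b), the layers $V_c$ contain no old images, and the only old images in $B$ are those of $a$ and of siblings of $b$. Finally, any two new vertices are either adjacent in $S$ or siblings. So $\phi$ is still a near-copy, and we can continue until all of $S$ is embedded.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
Let $m=|S_{T,k}|$ and apply Lemma~\ref{lem:blocks} with $M=2m^2$. It gives either an independent set of size at least $\gamma n$, which is $K_k$-free, or a block system from which Lemma~\ref{lem:layers} extracts a $K_k$-free set of size at least $\gamma n/(m\log n)$. So we may take $\gamma_{T,k}=\gamma/m$.
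\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=|G|$, let $\gamma=\min\{1,\gamma_{T,2},\dots,\gamma_{T,k}\}$, and put $\rho=(\gamma/\log n)^{k-1}$. Applying Theorem~\ref{thm:reduce} $k-1$ times, and stopping early if only one vertex is left, we see that every non-empty induced subgraph $H$ of $G$ has an independent set of size at least $\rho|H|$. Remove such sets one after another. After $j=\lceil\rho^{-1}\log n\rceil$ rounds at most $ne^{-\rho j}<1$ vertices remain. Hence $\chi(G)\le j\le 2\gamma^{1-k}(\log n)^k$.
\end{proof}

\section{Concluding remarks}

The logarithm in Theorem~\ref{thm:reduce} is lost in one place only, namely the choice of $D$ in Lemma~\ref{lem:blocks}. If $G$ is $d$-degenerate with $d\ge2$, then a $D$-dense set can exist only for $D\le 4t^2d\le Ld/4$, so at most $\log d$ values of $D$ occur. The same proof therefore gives
\[
\alpha(G)=\Omega_{T,k}\bigl(|G|/(\log d)^{k-1}\bigr).
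\]
In particular, a triangle-free $T$-free graph has an independent set of size $\Omega_T(|G|/\log d)$. Removing the logarithm from Theorem~\ref{thm:reduce} would give an independent set of linear size, a consequence of the Gy\'arf\'as--Sumner conjecture which remains open \cite{NSS,BB}. The obstacle in our argument is that Lemma~\ref{lem:layers} needs the same $s$ for all blocks.

We have favored simplicity over the size of the constant. Taking $r\le 2^{t+k}$, the proof gives $C_{T,k}=2^{O(kt(t+k))}$. This is larger than the constant obtained in \cite{BB}, because we embed $S_{T,k}$ in place of $T$.

\end{document}
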